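\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tnwa}{\textup{\textsf{2NWA}}}
\newcommand{\Lww}{L_{\mathsf{WW}_2}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\itn}{\mathrm{int}}
\newcommand{\hole}{\square}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\oo}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\oc}[2]{\mathopen{]}#1,#2\mathclose{]}}

\title{A short proof of determinization over 2-wave words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automata over words with two matchings cannot be determinized in general.
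Fratani, Maurras and Reynier proved that they can be on the class of $2$-wave
words. We give a short, self-contained proof of their theorem. With every prefix
of the input we associate a factor with at most one hole, and we show that these
factors obey a left-to-right recurrence. The deterministic automaton evaluates
this recurrence, and its correctness is a single induction on the position. It
has $2^{|Q|^4}$ linear states, which is optimal. The same argument gives
determinization over $k$-wave words for every $k$, as conjectured by these
authors.
\end{abstract}

\section{Introduction}

Nested word automata~\cite{AM09} read a word together with a non-crossing
matching of its positions, and pass information along the arches of the matching.
They keep most of the good properties of finite automata, largely because they
can be determinized. Below each arch, the deterministic automaton records the
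pairs of states that are connected by a run over the factor read so far. This
\emph{summary} construction goes back to work on input-driven
automata~\cite{BV83}.

With two matchings, the situation changes. Bollig~\cite{Bollig08} showed that the
recognized languages are not closed under complementation. Bounding the number of
phases restores this closure, but not determinization~\cite{LMP07}.
Determinization does hold when the number of context switches, or the scope of
the arches, is bounded~\cite{LMP10,LNP16}. Fratani, Maurras and
Reynier~\cite{FMR22} found a restriction of another kind, motivated by linear
indexed languages: the arches must form cycles of length four and of a fixed
shape, called $2$-waves. Their main theorem is that $2$-nested word automata can
be determinized over such words. Closure under complementation, a
characterization by monadic second-order logic, and exponential-time tests for
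universality and inclusion are derived from it.

The proof in~\cite{FMR22} is the only one we know of. It puts the automaton in a
normal form, describes $2$-wave words by a multiple context-free grammar, and
builds an automaton whose states are sets of triples or quintuples of states.
These tuples carry reference states for both matchings, which have to be
reconciled. Extracting a run from them takes an induction on intervals, a second
one on waves, and the iteration of a further lemma inside each wave. The authors
conjecture that the theorem extends to $k$-waves, and note that their proof seems
hard to adapt.

In this paper we first decide which part of the input a state should describe.
After $t$ letters, it is the factor read since the last pending call of the
second matching, with at most one subfactor replaced by a hole. We call it the
\emph{context} $C_t$. Contexts never split a wave, and each of them is assembled
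from earlier ones that the automaton can reach along the arches
(Lemma~\ref{lem:rec}). A context is summarized by a set of quadruples of states:
two for its ends and two for the hole. The construction and its correctness can
then be read off the recurrence. No normal form or grammar is needed, and no
earlier result is used.

Several ingredients are classical. Summaries come from~\cite{BV83,AM09}, and
summaries by longer tuples of states serve for determinization
in~\cite{LMP10,LNP16}. Describing a factor with a gap by its four boundaries is
standard for tree-adjoining and multiple context-free
grammars~\cite{VJ85,SMFK91}. From~\cite{FMR22} we keep the idea of forwarding
states and letters along a wave until its last position, and our recurrence is a
left-to-right relative of their grammar. Our contribution is the choice of the
contexts $C_t$, and the short proof that it allows.

Section~\ref{sec:words} defines contexts and proves the recurrence.
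Section~\ref{sec:automata} recalls the automaton model, and
Section~\ref{sec:det} proves the theorem. The remaining sections contain two
by-products: the extension to $k$-waves (Section~\ref{sec:k}) and a matching
lower bound (Section~\ref{sec:lower}).

\section{Words and matchings}\label{sec:words}

\paragraph*{Words and relations}
Throughout, $\Sigma$ is a finite alphabet, $\epsilon$ is the empty sequence, and
$[i,j]$, $\oc{i}{j}$, $\oo{i}{j}$ are intervals of integers. A \emph{matching} of
length $n$ is a set $M$ of pairs $(i,j)$ with $1\le i<j\le n$, called
\emph{arches}, such that distinct arches share no endpoint and no two arches
$(i,j)$, $(k,l)$ satisfy $i<k<j<l$. The \emph{call} of $(i,j)$ is $i$ and its
\emph{return} is $j$. Positions on no arch are \emph{internal}.

A set of positions is \emph{$M$-closed} if it contains both or neither of the
endpoints of each arch of $M$. Unions and differences of $M$-closed sets are
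$M$-closed. As arches do not cross, $[i,j]$ and $\oo{i}{j}$ are $M$-closed for
every $(i,j)\in M$.

\paragraph*{Waves and wave words}
A \emph{$2$-nested word} is a triple $\omega=(a_1\cdots a_n,M_1,M_2)$, where
$a_i\in\Sigma$ and $M_1,M_2$ are matchings of length $n$.

\begin{definition}[\cite{FMR22}]
A \emph{$2$-wave}, or simply a wave, is an increasing sequence of positions
$w=(i_1,i_2,i_3,i_4)$ with \emph{top arches} $(i_1,i_2),(i_3,i_4)\in M_1$,
\emph{bottom arch} $(i_2,i_3)\in M_2$ and \emph{support arch}
$(i_1,i_4)\in M_2$. A \emph{$2$-wave word} is a $2$-nested word in which every
arch belongs to a wave.
\end{definition}

In a $2$-wave word, each position is either internal for both matchings or in
exactly one wave. We call $[i_2,i_3]$ the \emph{trough} of $w$, and we define the
\emph{inside} of $w$ by
\[
\In(w)\;=\;\oo{i_1}{i_2}\cup\oo{i_3}{i_4}\;=\;\oo{i_1}{i_4}\setminus[i_2,i_3].
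\]
The first expression is $M_1$-closed and the second is $M_2$-closed. Since the
positions of a wave are connected by arches, we get:
\begin{equation}\label{eq:inside}
\text{the inside of a wave contains all or none of the positions of any wave.}
\end{equation}

\paragraph*{Contexts}
Fix a $2$-wave word of length $n$. The \emph{cuts} are the integers
$t\in[0,n]$; position $i$ lies between the cuts $i-1$ and $i$. An arch $(i,j)$
\emph{covers} the cut $t$ if $i\le t<j$. We attach two objects to a cut $t$.
\begin{itemize}
\item Its \emph{base} $b(t)$ is the largest call of an $M_2$-arch covering $t$,
or $0$ if there is none.
\item Its \emph{owner} is the wave that starts last among those having a top arch
covering $t$, or $\bot$ if there is none.
\end{itemize}

\begin{lemma}\label{lem:owner}
Let $(i,j)$ be an arch of $M_2$ and let $w=(i_1,i_2,i_3,i_4)$ be a wave.
\begin{enumerate}
\item[(a)] $b(i)=b(j-1)=i$ and $b(j)=b(i-1)$.
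\item[(b)] The cuts $i_1,\ i_2-1,\ i_3,\ i_4-1$ have owner $w$. The cuts
$i_1-1,\ i_2,\ i_3-1,\ i_4$ have a common owner $v$.
\item[(c)] If $v\ne\bot$, the trough of $v$ is disjoint from $[i_1,i_2]$ and
$[i_3,i_4]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Another $M_2$-arch that covers one of the cuts $i-1,i,j-1,j$ must start
before $i$ and end after $j$, so it covers all four. The arch $(i,j)$ itself
covers $i$ and $j-1$, but not $i-1$ or $j$.

(b) Let $u\neq w$ be a wave. A cut next to a position of $w$ is covered by a top
arch of $u$ iff this position is in $\In(u)$. By~\eqref{eq:inside}, the top
arches of $u$ therefore cover all or none of the listed cuts, and in the former
case $u$ starts before $i_1$. The top arches of $w$ cover the cuts of the first
list and not those of the second.

(c) We have just seen that $w$ lies in $\In(v)$ and that $v$ starts before $i_1$.
By the first fact, the trough of $v$ contains no position of $w$. By the second
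fact and~\eqref{eq:inside}, the endpoints of this trough are not in $\In(w)$.
Being an interval, it thus avoids $[i_1,i_2]$ and $[i_3,i_4]$.
\end{proof}

\begin{definition}
The \emph{context} $C_t$ of a cut $t$ is the increasing sequence of the positions
of $\oc{b(t)}{t}$, except that if $t$ has an owner whose trough is contained in
$\oc{b(t)}{t}$, this trough is replaced by a single symbol $\hole$, the
\emph{hole}. If $C=X\hole Y$, we write $C[Z]$ for $XZY$.
\end{definition}

\begin{lemma}\label{lem:rec}
We have $C_0=\epsilon$ and $C_n=1\,2\cdots n$. If $t$ is an internal position,
then $C_t=C_{t-1}\,t$. If $(i_1,i_2,i_3,i_4)$ is a wave, then
\[
C_{i_1}=C_{i_2}=\epsilon,\qquad
C_{i_3}=C_{i_2-1}\,\hole,\qquad
C_{i_4}=C_{i_1-1}\;i_1\;C_{i_4-1}\bigl[\,i_2\;C_{i_3-1}\;i_3\,\bigr]\;i_4 .
\]
Moreover, a context contains all or none of the positions of any wave.
\end{lemma}

\begin{proof}
No arch covers $0$ or $n$. If $t$ is internal, the same arches cover $t-1$ and
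$t$, and no trough ends at $t$. This gives the first three equalities.

For a wave $w=(i_1,i_2,i_3,i_4)$ we use Lemma~\ref{lem:owner}. The cuts $i_1$ and
$i_2$ are their own bases, so their contexts are empty. The cuts $i_2-1$ and
$i_3$ have the same base and the same owner $w$, whose trough is $[i_2,i_3]$;
hence $C_{i_3}=C_{i_2-1}\,\hole$. The cut $i_4-1$ has base $i_1$ and owner $w$,
so $C_{i_4-1}=X\hole Y$, where $X$ and $Y$ list $\oo{i_1}{i_2}$ and
$\oo{i_3}{i_4}$. Finally, $b(i_4)=b(i_1-1)$ and $b(i_3-1)=i_2$, so
$\oc{b(i_4)}{i_4}$ consists of the four consecutive pieces
\[
\oc{b(i_1-1)}{i_1-1},\qquad [i_1,i_2],\qquad
\oc{b(i_3-1)}{i_3-1},\qquad [i_3,i_4].
\]
The cuts $i_1-1$, $i_3-1$ and $i_4$ have the same owner. If it has a trough
contained in $\oc{b(i_4)}{i_4}$, then by~(c) this trough lies within the first
piece or within the third. Therefore
\begin{equation}\label{eq:unfold}
C_{i_4}=C_{i_1-1}\;i_1\,X\,i_2\;C_{i_3-1}\;i_3\,Y\,i_4 .
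\end{equation}
The last claim follows from these equalities by induction on the cut.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm]
\foreach \i in {1,...,13} \node at (\i,0) {$\i$};
\foreach \i/\j in {1/4,5/13,2/3,7/8,9/10,11/12}
  \draw (\i,0.25) to[bend left=35] (\j,0.25);
\foreach \i/\j in {1/13,4/5,2/8,3/7,9/12,10/11}
  \draw (\i,-0.25) to[bend right=35] (\j,-0.25);
\end{tikzpicture}
\caption{A $2$-wave word, with $M_1$ above and $M_2$ below.}\label{fig:ex}
\end{figure}

\begin{example}
The waves of Figure~\ref{fig:ex} are $(1,4,5,13)$, $(2,3,7,8)$ and
$(9,10,11,12)$. We have $C_6=\hole\,6$, where the hole stands for $[4,5]$, and
$C_7=\hole$, where it stands for $[3,7]$. As $C_1=\epsilon$, we get
$C_8=2\;C_7[3\;C_6\;7]\;8=2\;3\;\hole\;6\;7\;8$.
\end{example}

\section{2-Nested Word Automata}\label{sec:automata}

\begin{definition}
A \emph{$2$-nested word automaton} (\tnwa) is a tuple
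$A=(Q,Q_0,Q_f,P,\Sigma,\Delta)$. Here $Q$ is a finite set of \emph{linear}
states, $Q_0,Q_f\subseteq Q$ are the initial and final states, and $P$ is a
finite set of \emph{hierarchical} states. The family $\Delta$ has one set of
transitions $\Delta^x_y$ for each pair $x,y\in\{c,r,\itn\}$, used at the
positions whose status (call, return or internal) is $x$ in $M_1$ and $y$ in
$M_2$. We abbreviate $\Delta^{\itn}_{\itn}$ to $\Delta_\itn$.

A \emph{run} labels each cut $t$ by some $\ell_t\in Q$ and each arch by an
element of $P$, so that for every position $i$ the tuple
\[
(\ell_{i-1},\ \text{labels of the arches ending at }i,\ a_i,\
\text{labels of the arches starting at }i,\ \ell_i)
\]
belongs to the appropriate $\Delta^x_y$, with $M_1$-labels listed before
$M_2$-labels. It is \emph{accepting} if $\ell_0\in Q_0$ and $\ell_n\in Q_f$. We
write $\Lww(A)$ for the set of $2$-wave words having an accepting run.

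The automaton is \emph{deterministic} if $|Q_0|=1$ and each $\Delta^x_y$ is the
graph of a function that maps the source state, the incoming labels and the
letter to the outgoing labels and the target state.
\end{definition}

\paragraph*{Runs over contexts}
A \emph{step} is a pair of linear states. Four steps
$(p_1,q_1),\dots,(p_4,q_4)$ are \emph{compatible} with letters
$\alpha_1,\dots,\alpha_4$ if there are $x_1,x_2,x_3,y\in P$ such that
\begin{align*}
(p_1,\alpha_1,x_1,y,q_1)&\in\Delta^c_c, &
(p_2,x_1,\alpha_2,x_2,q_2)&\in\Delta^r_c,\\
(p_3,x_2,\alpha_3,x_3,q_3)&\in\Delta^c_r, &
(p_4,x_3,y,\alpha_4,q_4)&\in\Delta^r_r.
\end{align*}

\begin{definition}
Let $C$ be a context of length $m$. In a sequence of states $s_0,\dots,s_m$, we
say that the $j$-th symbol of $C$ \emph{performs} the step $(s_{j-1},s_j)$. Given
$h\in Q^2$, the sequence is an \emph{$h$-run over $C$}, from $s_0$ to $s_m$, if
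\begin{itemize}
\item each internal position $t$ of $C$ performs a step $(q,q')$ with
$(q,a_t,q')\in\Delta_\itn$;
\item the positions of each wave of $C$ perform steps compatible with their
letters;
\item the hole, if there is one, performs the step $h$.
\end{itemize}
The \emph{summary} of $C$ is
$\sem{C}=\{(h,p,q)\mid\text{there is an $h$-run over $C$ from $p$ to $q$}\}$.
\end{definition}

The label of an arch only occurs in the transitions of its own wave. So, for any
$h$, the $h$-runs over $C_n=1\,2\cdots n$ are exactly the sequences of linear
states of the runs of $A$, and
\begin{equation}\label{eq:accept}
\omega\in\Lww(A)\iff\sem{C_n}\cap(Q^2\times Q_0\times Q_f)\neq\emptyset .
\end{equation}

\section{Determinization of 2NWA over 2-wave words}\label{sec:det}

\begin{theorem}\label{thm:main}
For every \tnwa{} $A$ one can build, in exponential time, a deterministic \tnwa{}
$A'$ with $\Lww(A')=\Lww(A)$. It has $2^{|Q|^4}$ linear states and
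$2^{|Q|^4}(|\Sigma|+|\Sigma|^2)$ hierarchical states.
\end{theorem}

\paragraph*{Introduction to the construction}
The state of $A'$ at the cut $t$ will be $\sem{C_t}$. According to
Lemma~\ref{lem:rec}, position $i_3$ of a wave needs the summary at $i_2-1$, which
we send along the bottom arch. Position $i_4$ needs those at $i_1-1$ and $i_3-1$,
which we send along the support arch and the second top arch. The letters of the
wave are forwarded with them.

\paragraph*{Construction}
Let $Q'=2^{Q^2\times Q\times Q}$ and $P'=Q'\times(\Sigma\cup\Sigma^2)$. The
initial state is $\Id=\{(h,q,q)\mid h\in Q^2,\ q\in Q\}$, and a state is final if
it meets $Q^2\times Q_0\times Q_f$. The transition functions, with outgoing
labels written before the target state, are
\begin{align*}
\delta_\itn(S,\alpha)
  &=\{(h,p,q')\mid\exists q\ (h,p,q)\in S\wedge(q,\alpha,q')\in\Delta_\itn\},\\
\delta^c_c(S_1,\alpha_1)
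  &=\bigl((S_1,\alpha_1),\ (S_1,\alpha_1),\ \Id\bigr),\\
\delta^r_c\bigl(S_2,(S_1,\alpha_1),\alpha_2\bigr)
  &=\bigl((S_2,\alpha_2),\ \Id\bigr),\\
\delta^c_r\bigl(S_3,(S_2,\alpha_2),\alpha_3\bigr)
  &=\bigl((S_3,\alpha_2\alpha_3),\
     \{((r,r'),p,r')\mid((r,r'),p,r)\in S_2\}\bigr),
\end{align*}
and $\delta^r_r\bigl(S_4,(S_3,\alpha_2\alpha_3),(S_1,\alpha_1),\alpha_4\bigr)$ is
the set of all $(h,p,q_4)$ such that, for some steps $(p_1,q_1),\dots,(p_4,q_4)$
compatible with $\alpha_1,\dots,\alpha_4$,
\begin{equation}\label{eq:rr}
(h,p,p_1)\in S_1,\qquad (h,q_2,p_3)\in S_3,\qquad ((p_2,q_3),q_1,p_4)\in S_4 .
\end{equation}
All other transitions receive an arbitrary fixed value; they are not used on
$2$-wave words.

\paragraph*{Proof of correctness}

\begin{proposition}\label{prop:inv}
In the run of $A'$ from $\Id$ over a $2$-wave word, the state at each cut $t$ is
$\sem{C_t}$.
\end{proposition}

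\begin{proof}
We argue by induction on $t$, using Lemma~\ref{lem:rec}. For $t=0$ we have
$\sem{\epsilon}=\Id$. If $t$ is internal, then
$\sem{C_{t-1}\,t}=\delta_\itn(\sem{C_{t-1}},a_t)$ by definition.

Otherwise $t$ belongs to a wave $w=(i_1,i_2,i_3,i_4)$. Following the labels along
$w$, we see that its four transitions receive the arguments displayed in the
construction, where $\alpha_j=a_{i_j}$ and $S_j$ is the state at the cut $i_j-1$.
By induction, $S_j=\sem{C_{i_j-1}}$ whenever $i_j\le t$.

If $t=i_1$ or $t=i_2$, then $C_t=\epsilon$ and the new state is $\Id$.

If $t=i_3$, then $C_t=C_{i_2-1}\,\hole$. An $(r,r')$-run over it is an
$(r,r')$-run over $C_{i_2-1}$ that ends in $r$, followed by $r'$. This is the
definition of $\delta^c_r$.

If $t=i_4$, write $C_{i_4-1}=X\hole Y$. By~\eqref{eq:unfold}, a sequence of
states over $C_t$ that starts in $p$, and in which each $i_j$ performs
$(p_j,q_j)$, amounts to three sequences:
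\begin{itemize}
\item one over $C_{i_1-1}$, from $p$ to $p_1$;
\item one over $C_{i_3-1}$, from $q_2$ to $p_3$;
\item one over $X\hole Y$, from $q_1$ to $p_4$, in which the hole performs
$(p_2,q_3)$.
\end{itemize}
By Lemma~\ref{lem:rec}, every wave of $C_t$ other than $w$ lies entirely in one
of these three contexts. The hole of $C_t$, if any, lies in one of the first two.
So the whole sequence is an $h$-run iff the steps of $w$ are compatible with its
letters, the first two sequences are $h$-runs, and the third is a
$(p_2,q_3)$-run. Three such runs exist iff~\eqref{eq:rr} holds, so the new state
is $\sem{C_t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The automaton $A'$ is deterministic and has the stated size. Its transition table
has exponentially many entries, each computable in polynomial time. On a $2$-wave
word, $A'$ ends in $\sem{C_n}$ by Proposition~\ref{prop:inv}, and
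by~\eqref{eq:accept} this state is final iff $A$ accepts the word.
\end{proof}

\section{Extension to $k$-wave words}\label{sec:k}

For $m\ge1$, an \emph{$m$-wave} is a sequence $i_1<\dots<i_{2m}$ with top arches
$(i_{2j-1},i_{2j})\in M_1$ for $1\le j\le m$, bottom arches
$(i_{2j},i_{2j+1})\in M_2$ for $1\le j<m$, and support arch
$(i_1,i_{2m})\in M_2$. By a \emph{$k$-wave word} we mean a $2$-nested word in
which every arch belongs to an $m$-wave with $m\le k$. Waves of different lengths
may thus be mixed; the next theorem holds a fortiori if all must have length $k$.

\begin{theorem}\label{thm:k}
For every $k\geq 1$ and every \tnwa{} $A$, one can build a deterministic \tnwa{}
with $2^{|Q|^{2k}}$ linear states that accepts the same $k$-wave words as $A$.
\end{theorem}

\begin{proof}
We follow the same steps, with one hole per trough.

\emph{Contexts.} An $m$-wave $w$ has troughs $[i_{2j},i_{2j+1}]$ for $1\le j<m$.
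Its inside is the union of the intervals $\oo{i_{2j-1}}{i_{2j}}$, and is also
$\oo{i_1}{i_{2m}}$ minus the troughs, so~\eqref{eq:inside} still holds. Bases and
owners are defined as before. The proof of Lemma~\ref{lem:owner} uses
only~\eqref{eq:inside} and non-crossing. It gives~(a), and shows that the cuts
$i_{2j-1}$ and $i_{2j}-1$ have owner $w$, that the cuts $i_{2j-1}-1$ and $i_{2j}$
all have the same owner $v$, and that the troughs of $v$ avoid the intervals
$[i_{2j-1},i_{2j}]$.

Let $C_t$ list $\oc{b(t)}{t}$, with the $j$-th trough of the owner of $t$
replaced by $\hole_j$ whenever it is contained in this interval. The equalities
for $0$, $n$ and internal positions are unchanged. For $1\le j<m$, the cuts $i_1$
and $i_{2j}$ are their own bases, while $i_{2j}-1$ and $i_{2j+1}$ share their
base and their owner $w$. Hence
\[
C_{i_1}=C_{i_{2j}}=\epsilon,\qquad C_{i_{2j+1}}=C_{i_{2j}-1}\,\hole_j .
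\]
The cut $i_{2m}-1$ has base $i_1$ and owner $w$, so its context lists the inside
of $w$, with $\hole_1,\dots,\hole_{m-1}$ between its $m$ intervals. The interval
$\oc{b(i_{2m})}{i_{2m}}$ consists alternately of the pieces
$\oc{b(i_{2j-1}-1)}{i_{2j-1}-1}$ and $[i_{2j-1},i_{2j}]$, for $1\le j\le m$. Any
trough of $v$ that it contains lies within one piece of the first kind.
Substituting simultaneously for all holes, we obtain
\[
C_{i_{2m}}=C_{i_1-1}\;i_1\;
C_{i_{2m}-1}\bigl[\hole_j:=i_{2j}\;C_{i_{2j+1}-1}\;i_{2j+1}\bigr]_{1\le j<m}
\;i_{2m}.
\]
By induction, contexts again never split a wave.

\emph{Construction.} Call $2m$ steps compatible with the letters of an $m$-wave
if some labelling of its arches turns them into transitions of $A$. Let
$H=(Q^2)^{k-1}$. For $h\in H$, an $h$-run is defined as before, with $\hole_j$
performing $h_j$. The linear states are the subsets of $H\times Q\times Q$. The
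initial state $\Id$, the final states and $\delta_\itn$ are as before, with $H$
in place of $Q^2$.

Write $S_s$ for the state before $i_s$ and $\alpha_s=a_{i_s}$. Each position
$i_s$ with $s<2m$ labels its outgoing arches with the list
$(S_1,\alpha_1),\dots,(S_s,\alpha_s)$. For $s>1$, it gets this list by extending
the one received along $(i_{s-1},i_s)$, whose length also tells it $s$. There are
finitely many such lists. The new state is $\Id$ at call-call and return-call
positions, and it is
\[
\{(h,p,r')\mid\exists r\ (h,p,r)\in S_{2j}\wedge h_j=(r,r')\}
\]
at the call-return position $i_{2j+1}$. At the return-return position $i_{2m}$,
it is the set of all $(h,p,q_{2m})$ such that, for some steps
$(p_s,q_s)_{1\le s\le2m}$ compatible with the letters and some $g\in H$,
\begin{gather*}
(h,p,p_1)\in S_1,\qquad (g,q_1,p_{2m})\in S_{2m},\\
(h,q_{2j},p_{2j+1})\in S_{2j+1}\quad\text{and}\quad g_j=(p_{2j},q_{2j+1})
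\qquad(1\le j<m).
\end{gather*}

\emph{Correctness.} The state at $t$ is $\sem{C_t}$, by the induction of
Proposition~\ref{prop:inv}. Only the last case has more parts. An $h$-run over
$C_{i_{2m}}$ amounts to compatible steps for $w$, to $h$-runs over the $m$
contexts $C_{i_{2j-1}-1}$, and to a run over $C_{i_{2m}-1}$ in which $\hole_j$
performs $(p_{2j},q_{2j+1})$. Their end states are those in the conditions above.
We conclude by~\eqref{eq:accept}, with $H$ in place of $Q^2$.
\end{proof}

Exchanging final and non-final states shows that, for each $k$, the languages of
$k$-wave words accepted by \tnwa{} are closed under complementation within the
set of $k$-wave words.

\section{Size of the construction}\label{sec:lower}

If the alphabet and the set $P$ are unrestricted, the number of linear states in
Theorem~\ref{thm:main} cannot be lowered.

\begin{proposition}
For every $N\ge1$ there is a \tnwa{} $A$ with $N$ linear states such that every
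deterministic \tnwa{} $B$ with $\Lww(B)=\Lww(A)$ has at least $2^{N^4}$ linear
states.
\end{proposition}

\begin{proof}
Let $Q=Q_0=Q_f=[1,N]$ and $P=Q^4$. The letters are $\alpha$, $\beta$, the
elements of $P$ and the subsets of $P$. For all $q\in Q$,
$y=(y_1,y_2,y_3,y_4)\in P$ and $T\subseteq P$ with $y\in T$, take the transitions
\begin{align*}
(q,\alpha,y,y,y_1),\ (y_1,\beta,y,y,q)&\in\Delta^c_c, &
(y_2,y,\alpha,y,q),\ (q,y,\beta,y,y_2)&\in\Delta^r_c,\\
(q,y,\alpha,y,y_3),\ (y_3,y,\beta,y,q)&\in\Delta^c_r, &
(y_4,y,y,y,q),\ (q,y,y,T,y_4)&\in\Delta^r_r .
\end{align*}
For $T\subseteq P$ and $x\in P$, consider the word
$\alpha\beta\beta\alpha\alpha\beta\,T\,x$ with waves $(1,4,5,8)$ and $(2,3,6,7)$.
In a run, all arches of both waves carry the label
$(\ell_1,\ell_3,\ell_5,\ell_7)$. The outer wave requires this label to be $x$,
and the inner one requires it to lie in $T$. So the word is accepted iff
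$x\in T$. In the run of $B$, the arches ending at $8$ are labelled at positions
$1$ and $5$, before $T$ is read. Hence the state of $B$ at the cut $7$ determines
$T$.
\end{proof}

\section{Conclusion}

Determinization over wave words rests on one structural fact: the inside of a
wave is closed under both matchings. It gives a left-to-right recurrence on
contexts, and the usual summaries do the rest. The length of the waves only
affects the number of holes. It would be interesting to know for which other
shapes of cycles a recurrence with boundedly many holes exists.

\end{document}
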